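\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RS}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\Aut}{Aut}

\title{Symmetry Increasing Local Operations\\ on Polyhedra and Polyhedral Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a local symmetry preserving (lsp) operation increases the symmetry of a polyhedron if and only if the polyhedron is self-dual and the operation starts with \emph{ambo}. We also prove that different lsp operations can give isomorphic results on a polyhedron only if it is self-dual. This answers two questions of Brinkmann, Goetschalckx and Schein. For local orientation-preserving symmetry preserving (lopsp) operations there is exactly one more way to gain rotations: \emph{snub} applied to a pyramid. The proofs rest on a classification that holds on all orientable surfaces. We use it to determine, for every genus, all lsp operations that can increase the symmetry of a polyhedral map.
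\end{abstract}

\section{Introduction}

Operations such as \emph{dual}, \emph{truncate}, \emph{ambo} and \emph{snub} are classical ways to make new symmetric polyhedra from old ones. Brinkmann, Goetschalckx and Schein \cite{BGS17} placed them in two general classes. The \emph{lsp operations} keep all symmetries, and the \emph{lopsp operations} keep at least those that preserve the orientation. The second class was formalized by Goetschalckx, Coolsaet and Van Cleemput \cite{GCV20} with double chamber decorations, and both were extended to higher genus in \cite{BV24}.

The result of an operation may have more symmetries than the polyhedron one started with. For instance, ambo turns the tetrahedron into the octahedron, and it doubles the symmetry group of every self-dual polyhedron. This led to two questions in \cite{BGS17}.
\begin{enumerate}
\item If non-equivalent operations give isomorphic results on a polyhedron, must that polyhedron be self-dual?
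\item Is every lsp operation that increases the symmetry of some polyhedron a product involving ambo?
\end{enumerate}
Whether only self-dual polyhedra can gain symmetries from an lsp operation is stated as an open question in \cite{BV24}.

Individual operations were studied in \cite{OPW10}, and extra symmetries for the wider class of voltage operations in \cite{HMM23}. The closest earlier work is that of Brinkmann, Buccoliero and Van den Camp \cite{BBV25}. For the lsp operations with inflation factor at most $6$, and for the achiral Goldberg--Coxeter operations, they found all genera in which symmetry can increase. They also showed that an increase forces self-duality and a factor ambo, \emph{provided} that every symmetry of the result preserves the barycentric subdivision of the original map. The difficulty is that this subdivision need not be visible in the result.

In this paper we answer the questions above and remove all restrictions on the operation. The rest of this section translates operations into rational functions, and lists the \emph{regular operations}, which turn some regular tiling into a regular tiling. In Section~\ref{sec:iso} we prove that, apart from duality, regular operations account for every unexpected isomorphism between the results of two operations with the same inflation factor. In Section~\ref{sec:plane} we specialize to polyhedra. All three questions have a positive answer for lsp operations (Corollary~\ref{cor:questions}), and we find all cases in which a lopsp operation creates new rotations (Theorem~\ref{thm:lopsp}). Finally, in Section~\ref{sec:genus} we determine for each genus the lsp operations that can increase symmetry (Theorem~\ref{thm:genus}).

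\subsection{Maps, operations and Belyi functions}

A \emph{map} is a finite connected graph that is cellularly embedded in a closed oriented surface. It is \emph{polyhedral} if it is simple, $3$-connected and has face-width at least $3$. A \emph{polyhedron} is a plane polyhedral map. We call a map \emph{admissible} if all vertex degrees and face sizes are at least $3$, as they are in a polyhedral map.

The \emph{chamber system} of a map $P$ is its barycentric subdivision, in which the vertices, edges and faces of $P$ give vertices of type $0$, $1$ and $2$. Isomorphisms of maps are type-preserving isomorphisms of chamber systems. We write $\Aut(P)$ for the group of all automorphisms, and use $\Aut^+(P)$ and $\cong^+$ when the orientation has to be preserved.

We use the standard correspondence between maps and Belyi functions \cite{JW16}. Send the vertices of type $0,1,2$ to the points $0,1,\infty$ of the Riemann sphere $\RS$, and send each chamber to the upper or lower half-plane, according to its orientation. There is a unique complex structure on the surface for which the resulting branched covering $f_P$ is holomorphic. We call $f_P$ the \emph{Belyi function} of $P$. Write $e_f(x)$ for the local degree of a function $f$ at $x$. Then $e_{f_P}$ is the vertex degree over $0$, it is $2$ over $1$, it is the face size over $\infty$, and it is $1$ elsewhere. The orientation-preserving isomorphisms $P\to Q$ are the conformal bijections $\varphi$ with $f_Q\circ\varphi=f_P$. The others are the anticonformal bijections with $f_Q\circ\varphi=\overline{f_P}$.

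A lopsp operation is given by its \emph{double chamber decoration} \cite{GCV20}, and we do not distinguish operations with the same decoration. In the general form of \cite{BV24}, this is a triangulation of the sphere with vertices of types $0,1,2$, adjacent vertices having different types, and with three special vertices $v_0,v_1,v_2$. The vertices $v_0$ and $v_2$ do not have type $1$. A vertex of type $1$ has degree $2$ if it is $v_1$, and degree $4$ otherwise. To obtain $O(P)$, one cuts the decoration along a path from $v_1$ through $v_0$ to $v_2$, and glues a copy of this patch into every double chamber of $P$. The operation is an lsp operation if its decoration consists of a single chamber patch and its mirror image. The \emph{inflation factor} is the factor by which the number of edges grows.

An operation is \emph{$3$-connected} if it turns every polyhedral map into a polyhedral map. By \cite{BV24}, it is enough that it does so for one polyhedral map. These are the operations considered in \cite{BGS17}.

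The idea of describing operations by composition of Belyi functions is well known \cite{MZ00,Woo06}. We need it in the following form.

\begin{lemma}\label{lem:dictionary}
Lopsp operations correspond bijectively to the non-constant rational functions $O$ such that
\begin{enumerate}
\item the critical values of $O$ and the values $O(0),O(1),O(\infty)$ lie in $\{0,1,\infty\}$;
\item if $O(y)=1$, then either $y=1$ and $e_O(y)=1$, or $y\notin\{0,1,\infty\}$ and $e_O(y)=2$.
\end{enumerate}
We have $f_{O(P)}=O\circ f_P$, the inflation factor is $\deg O$, and the lsp operations are the functions with real coefficients.
\end{lemma}
\begin{proof}
Map the decoration to $\RS$ in the same way as a chamber system. This makes the decoration a Riemann sphere, which has a unique coordinate with $(v_0,v_1,v_2)=(0,1,\infty)$. In this coordinate we get a rational function $O$. Conversely, the decoration is the preimage under $O$ of the real circle. The two conditions restate the definition of a decoration.

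Sending each glued patch back to the decoration gives a branched covering $g$ with $f_{O(P)}=O\circ g$. It is branched only over $0,1,\infty$, and $P$ is the preimage of the part of the cut-path between $0$ and $1$. This arc is isotopic to $[0,1]$ relative to the three points, so $g$ is the Belyi function of $P$.

A type-preserving reflection of the decoration that fixes the special vertices must be complex conjugation, and then $O$ is real. Conversely, if $O$ is real, the real circle is a cycle of the decoration that cuts it into a patch and its mirror image.
\end{proof}

From now on, an \emph{operation} is a lopsp operation, identified with its rational function. Products of operations are compositions. For example, dual, ambo and truncate are
\[
D(y)=\frac1y,\qquad A(y)=-\frac{(y-1)^2}{4y},\qquad T(y)=\frac{(4y-1)^3}{27y},
\]
and \emph{leapfrog} is $T\circ D$. We write $S$ for snub. The maps $P$ and $O(P)$ lie on the same Riemann surface. An isomorphism $O(P)\to O(Q)$ is \emph{induced} by an isomorphism $P\to Q$ if the two are the same conformal or anticonformal bijection.

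\subsection{Regular operations}

For $a,b\ge3$, the regular tiling with vertex degree $a$ and face size $b$ lies on a surface $U$ that is the sphere, the Euclidean plane or the hyperbolic plane. Its rotation group $\Gamma$ is a triangle group with signature $(a,2,b)$. Its Belyi function $\pi\colon U\to\RS$ is the quotient map of $\Gamma$. We call $\pi$ a \emph{regular function of type $(a,b)$}.

\begin{definition}
An operation $R$ with $\deg R>1$ is \emph{regular} if there is a regular function $\pi$ such that $R\circ\pi$ is a regular function too.
\end{definition}

The Goldberg operations are examples. Let $q\in\{4,6\}$, let $\mu_q$ be the group of $q$-th roots of unity, and let $\Lambda=\ZZ[\mu_q]$ be the ring of Gaussian or Eisenstein integers. Let $\pi_\Lambda$ be the regular function of the square or triangular tiling with vertex set $\Lambda$. Its group is $\Lambda\rtimes\mu_q$. The rotation centers of order at least $3$ form the lattice $\lambda^{-1}\Lambda$, where $\lambda=1+i$ for $q=4$ and $\lambda=\sqrt{-3}$ for $q=6$. For $0\ne\alpha\in\Lambda$, the \emph{Goldberg operation} $G_\alpha$ is defined by
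\[
G_\alpha(\pi_\Lambda(u))=\pi_\Lambda(\alpha u).
\]
It has degree $|\alpha|^2$. We call it \emph{achiral} if $\bar\alpha\Lambda=\alpha\Lambda$, in which case it is an lsp operation. We have $A=D\circ G_{1+i}$ and $T=D\circ G_{\sqrt{-3}}$.

\begin{lemma}\label{lem:factor}
Let $R$ be a regular operation.
\begin{enumerate}
\item $R$ is $3$-connected, and $|\Aut^+(R(P))|>|\Aut^+(P)|$ for some polyhedral map $P$.
\item If $O$ is an operation and $O=O_1\circ R$ for a rational function $O_1$, then $O_1$ is an operation. It is $3$-connected if $O$ is, and it is an lsp operation if $O$ and $R$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma<\Gamma^+$ be the groups of $\pi$ and $\pi^+=R\circ\pi$. Choose a normal subgroup $\Gamma_1\le\Gamma$ of finite index in $\Gamma^+$ as follows. On the sphere it is trivial. Otherwise, by residual finiteness, we can require that its non-trivial elements move every point by a large distance. The two tilings then give polyhedral maps $P$ and $R(P)$ on $U/\Gamma_1$, with rotation groups $\Gamma/\Gamma_1$ and $\Gamma^+/\Gamma_1$.

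The conditions of Lemma~\ref{lem:dictionary} for a rational function say precisely that its composition with a regular function is branched only over $0,1,\infty$ and has local degree $2$ over $1$. As $O_1\circ\pi^+=O\circ\pi$, they hold for $O_1$. If $O$ is $3$-connected, then $O_1$ turns the polyhedral map $R(P)$ into a polyhedral map. If $O$ and $R$ are real, then so is $O_1$.
\end{proof}

In the situation of the second statement we say that $O$ \emph{starts with} $R$. Since $A$ generates the field of rational functions that are invariant under $y\mapsto1/y$,
\begin{equation}\label{eq:ambo}
O\text{ starts with }A\iff O=O\circ D.
\end{equation}

\begin{table}[htp]
\centering
\begin{tabular}{lcccc}
\toprule
$R$ & $\deg R$ & type of $\pi$ & type of $R\circ\pi$ & local degrees over $\infty$\\
\midrule
$A$ & $2$ & $(n,n)$ & $(4,n)$ & $1,1$\\
$T$ & $3$ & $(2n,n)$ & $(3,2n)$ & $1,2$\\
$S$ & $5$ & $(3,3)$ & $(5,3)$ & $1,1,3$\\
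$T\circ D\circ A$ & $6$ & $(8,8)$ & $(3,8)$ & $1,1,4$\\
$H$ & $9$ & $(7,7)$ & $(3,7)$ & $1,1,7$\\
$G_\alpha$, $q=4$ & $|\alpha|^2$ & $(4,4)$ & $(4,4)$ & \\
$G_\alpha$, $q=6$ & $|\alpha|^2$ & $(6,3)$ & $(6,3)$ & \\
\bottomrule
\end{tabular}
\caption{The regular operations, with $n\ge3$ and $|\alpha|>1$. The operation $H$ is described in the proof of Lemma~\ref{lem:list}.}\label{tab:regular}
\end{table}

\begin{lemma}\label{lem:list}
Let $\pi$ be a regular function with group $\Gamma$, and let $\Gamma^+$ be a triangle group that contains $\Gamma$ with finite index $m\ge2$. Then $\Gamma^+$ is the group of a regular function $R\circ\pi$. Up to composition with $D$ on either side, $R$ and the two types are as in Table~\ref{tab:regular}.
\end{lemma}
\begin{proof}
On the sphere, $\Gamma$ must be tetrahedral and $\Gamma^+$ octahedral or icosahedral. Both inclusions are unique up to conjugacy, and they are realized by applying ambo and snub to the tetrahedron. In the Euclidean plane, put the origin at a center of order $q\in\{4,6\}$ of $\Gamma$. Both translation lattices are $\Lambda$-modules of rank one, and $\Lambda$ is a principal ideal domain. This gives the operations $G_\alpha$.

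The inclusions between hyperbolic triangle groups were listed by Singerman \cite{Sin72}; see \cite{Gir03} for their interpretation as operations on dessins. Those in which the smaller signature contains a $2$ are
\[
(2,n,n)<(2,4,n),\quad (2,n,2n)<(2,3,2n),\quad (2,8,8)<(2,3,8),\quad (2,7,7)<(2,3,7),
\]
with index $2$, $3$, $6$ and $9$. The signatures determine the local degrees of $R$, and for index $2$ these determine $R$. In the other cases we place the point of order $3$ at $0$, so that $R^{-1}([0,1])$ is a connected cubic plane graph, possibly with a half-edge. For index $3$ it is a vertex with a loop and a half-edge. For index $6$ it consists of two empty loops joined by an edge. For index $9$ it has a central vertex that carries a half-edge and is joined to two vertices with empty loops. So $R$ is unique up to interchanging $v_0$ and $v_2$. The last graph, with $v_0$ and $v_2$ inside the loops and $v_1$ at the end of the half-edge, defines $H$.
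\end{proof}

\section{Isomorphic results}\label{sec:iso}

Let $P$ and $Q$ be admissible maps, let $O$ and $O'$ be operations with the same inflation factor, and let $\varphi\colon O(P)\to O'(Q)$ be an orientation-preserving isomorphism. Write $X$ for the Riemann surface of $P$, and put $f=f_P$ and $f'=f_Q\circ\varphi$. Then
\[
O\circ f=O'\circ f'\qquad\text{and}\qquad\deg f=\deg f'.
\]
By L\"uroth's theorem, the field $\CC(f)\cap\CC(f')$ is generated by a single non-constant function $h$. So there are rational functions $R$, $R'$ and $O_1$ with
\begin{equation}\label{eq:setup}
h=R\circ f=R'\circ f',\qquad O=O_1\circ R,\qquad O'=O_1\circ R'.
\end{equation}
Let $m=\deg R=\deg R'$. If $m=1$, then $f'$ is obtained from $f$ by a M\"obius transformation. This permutes the critical values $0,1,\infty$, and it fixes $1$, the only one with local degrees $2$. Hence $f'=f$ or $f'=D\circ f$.

In the lemmas of this section we assume $m\ge2$. Our aim is to show that $R$ and $R'$ are regular operations. For this we compare the fibers of $f$ and $f'$ by means of a graph.

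\begin{definition}
For $z\in\RS$, the \emph{fiber graph} $\Delta_z$ is the bipartite multigraph whose two \emph{sides} are disjoint copies of $R^{-1}(z)$ and $R'^{-1}(z)$, with an edge between $f(x)$ and $f'(x)$ for each $x\in h^{-1}(z)$. The \emph{level} of this edge is $e_h(x)$. The \emph{weight} $w(y)$ of a vertex $y$ is $e_R(y)$ or $e_{R'}(y)$, depending on its side. The vertices $0$ and $\infty$ of both sides are \emph{free}, and all other vertices are \emph{rigid}.
\end{definition}

There are only four free vertices in all fiber graphs together. Local degrees multiply under composition, so the level of an edge at a free vertex $y$ is a multiple of $w(y)$ and is at least $3w(y)$. All edges at a rigid vertex $y$ have the same level $\ell(y)$, which we call the level of $y$. It is $2w(y)$ if $y=1$, and $w(y)$ otherwise.

Let $B$ be the set of critical values of $h$. By path lifting, the graphs $\Delta_{z_0}$ with $z_0\notin B$ are all isomorphic. Let $\Delta$ be their underlying simple graph. We call its vertices \emph{sheets}.

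\begin{lemma}\label{lem:graph}
The monodromy group of $h$ acts transitively on the edges of $\Delta$. The graph $\Delta$ is regular of some degree $d\ge2$, and it is $d$-connected.
\end{lemma}
\begin{proof}
Lifting loops based at $z_0$ gives automorphisms of $\Delta_{z_0}$ that preserve the sides. They act transitively on the edges because $X$ is connected. Both sides have $m$ vertices, so $\Delta$ is regular.

The components of $\Delta_{z_0}$ divide $h^{-1}(z_0)$ into blocks for the monodromy group. These define a factorization $h=h_2\circ h_1$ through a compact Riemann surface, where $\deg h_2$ is the number of components and $h_1$ is constant on the fibers of both $f$ and $f'$. The meromorphic functions on this surface therefore pull back to $\CC(f)\cap\CC(f')=\CC(h)$. So $\deg h_2=1$ and $\Delta$ is connected. As $m\ge2$, we get $d\ge2$.

By a theorem of Watkins \cite{Wat70}, the connectivity of a finite connected edge-transitive simple graph equals its minimum degree.
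\end{proof}

Let $z\in B$, and take $z_0$ close to $z$. Each vertex $y$ of $\Delta_z$ then splits into $w(y)$ sheets, which are permuted cyclically by the monodromy $\sigma$ around $z$. Each edge of level $\ell$ splits into $\ell$ edges of $\Delta_{z_0}$. Thus $\Delta_z$ is the quotient of $\Delta_{z_0}$ by $\sigma$, and in particular it is connected. Since $\sigma^{w(y)}$ fixes the sheets of $y$, we have for adjacent vertices $y$ and $y'$ that
\begin{equation}\label{eq:sheets}
\text{each sheet of $y$ is adjacent to at least $w(y')/w(y)$ sheets of $y'$.}
\end{equation}
In particular,
\begin{equation}\label{eq:one}
\text{if $w(y)=1$, then $d$ is the sum of the weights of the neighbors of $y$.}
\end{equation}

\begin{lemma}\label{lem:three}
The set $B$ has three elements. For $z\in B$, the edges of $\Delta_z$ either all have level $2$ or all have level at least $3$. The first case occurs for at most one $z$.
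\end{lemma}
\begin{proof}
Both ends of an edge of level at most $2$ are rigid, so all edges that meet it have the same level. Since $\Delta_z$ is connected, all its edges then have this level. For $z\in B$ it cannot be $1$.

The set $R^{-1}(B)$ contains $0,1,\infty$ and all critical points of $R$. We have just seen that its points other than $0,1,\infty$ have weight at least $2$. With $r=|B|$, the Riemann--Hurwitz formula gives
\[
3\le|R^{-1}(B)|=(r-2)m+2\le3+\frac{rm-3}{2}.
\]
The left inequality gives $r\ge3$, and the right one gives $(r-4)m\le-1$. So $r=3$.

It follows that $|h^{-1}(B)|=\deg h+\chi(X)$. If two fibers had level $2$, the third would consist of $\chi(X)$ points. But it would contain all vertices and face centers of $P$, and by Euler's formula there are more than $\chi(X)$ of those.
\end{proof}

The next lemma is the main step. Rigid vertices of different levels can be joined only through free vertices, and we show that there are too few of these.

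\begin{lemma}\label{lem:uniform}
For each $z\in B$ there is an integer $k(z)\ge2$ such that all rigid vertices of $\Delta_z$ have level $k(z)$, and $k(z)/w(y)$ is an integer of at least $3$ for all free vertices $y$ of $\Delta_z$.
\end{lemma}
\begin{proof}
If $\Delta_z$ has no rigid vertices, take three times the product of the weights. Otherwise, let $k$ be the smallest level of a rigid vertex of $\Delta_z$. Let $K$ be the set of rigid vertices of level $k$, and let $N$ be the set of free vertices with a neighbor in $K$. All neighbors of $K$ lie in $K\cup N$.

\medskip\noindent
\emph{Case 1: all vertices in $N$ have weight $1$.}
It suffices to show that the set $Y$ of vertices outside $K\cup N$ is empty. Suppose it is not. Then the sheets of $N$ separate $\Delta$, so $d\le|N|\le4$ by Lemma~\ref{lem:graph}.

A rigid neighbor of a free vertex has level at least $3$. Its weight is therefore at least $2$, with equality only if its level is $4$. If a vertex of $N$ had rigid neighbors of two different levels, \eqref{eq:one} would give $d\ge5$. Hence no rigid vertex of $Y$ has a neighbor in $K\cup N$.

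As $\Delta_z$ is connected, some $t\in N$ has a neighbor $y\in Y$, and $y$ must be free. So $|N|\le3$, while \eqref{eq:one} applied to $t$ gives $d\ge2+w(y)$. It follows that $d=|N|=3$ and $w(y)=1$. Now $y$ has at most two free neighbors, each of weight $1$. By \eqref{eq:one} it also has a rigid neighbor, which lies in $Y$. But then the single sheet of $y$ separates the sheets of the rigid vertices in $Y$ from those of $K$. This contradicts Lemma~\ref{lem:graph}.

\medskip\noindent
\emph{Case 2: some $t\in N$ has weight at least $2$.}
Then $k\ge6$. By Lemma~\ref{lem:three} we can write $B=\{z,z_2,z_3\}$, where all levels over $z_j$ are at least $j$. For a vertex $y$ over $z$, $z_2$ or $z_3$, put $n(y)=1$, $3$ or $2$ respectively. Then $n(y)\ell(y)\ge6$ for all rigid $y$. Put $c(y)=w(y)/\ell(y)$, which is $\frac12$ for $y=1$ and $1$ for the other rigid vertices.

Consider one side of the three graphs together. It has $m+2$ vertices, of which $m$ are rigid. So the sum of $c(y)$ over the rigid vertices is $m-\frac12$. The sum of $n(y)w(y)$ over all vertices is $6m$. Subtracting six times the first sum from the second gives, for each of the two sides,
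\begin{equation}\label{eq:budget}
n(0)w(0)+n(\infty)w(\infty)+\sum_{y\text{ rigid}}c(y)\bigl(n(y)\ell(y)-6\bigr)=3.
\end{equation}
All terms are non-negative. On the side of $t$ we conclude that $w(t)=2$, that the other free vertex $t'$ lies in $\Delta_z$ and has weight $1$, and that all rigid vertices in $\Delta_z$ have level $6$. On the other side, the free vertices have weight at most $2$. If all rigid vertices of $\Delta_z$ have level $6$, we can therefore take $k(z)=6$.

Otherwise there is a rigid vertex $y$ of $\Delta_z$, on the side opposite to $t$, with $\ell(y)>6$. Its weight is at least $4$. It has no rigid neighbors, so it can be adjacent only to $t$ and $t'$, and $d\le3$. By \eqref{eq:one} it is not adjacent to $t'$, so $d=2$. By \eqref{eq:sheets}, both neighbors of each sheet of $t$ are then sheets of $y$. Thus $\{t,y\}$ is a component of $\Delta_z$ that does not contain $t'$, which is impossible.
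\end{proof}

We can now prove the general classification.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be admissible maps of any genus, let $O$ and $O'$ be lopsp operations with the same inflation factor, and let $\varphi\colon O(P)\to O'(Q)$ be an orientation-preserving isomorphism. Then one of the following holds.
\begin{enumerate}
\item $O'=O$, and $\varphi$ is induced by an isomorphism $P\to Q$.
\item $O'=O\circ D$, and $\varphi$ is induced by an isomorphism $P\to D(Q)$.
\item There are an operation $O_1$ and regular operations $R$ and $R'$ such that $O=O_1\circ R$ and $O'=O_1\circ R'$, and $\varphi$ is induced by an isomorphism $R(P)\to R'(Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $m=1$ we found the first two cases. Let $m\ge2$. Consider the sphere as an orbifold with a cone point of order $k(z)$ at each $z\in B$. Its universal covering $\pi^+\colon U\to\RS$ is the quotient map of a triangle group $\Gamma^+$.

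By Lemma~\ref{lem:uniform}, the number $k(R(y))/w(y)$ is an integer $a\ge3$ for $y=0$, it is $2$ for $y=1$, it is an integer $b\ge3$ for $y=\infty$, and it is $1$ for all other $y\in R^{-1}(B)$. So $R$ is a covering of our orbifold by the orbifold with signature $(a,2,b)$. Hence $\pi^+=R\circ\pi$ for a regular function $\pi$, whose group $\Gamma$ has index $m$ in $\Gamma^+$. In the same way $\pi^+=R'\circ\pi'$, with a group $\Gamma'$ of index $m$.

The function $h$ was determined only up to a M\"obius transformation. By Lemma~\ref{lem:list} we can choose it so that $\pi^+$ is a regular function. Then $R$ and $R'$ are regular operations, and $O_1$ is an operation by Lemma~\ref{lem:factor}. The third case now follows from \eqref{eq:setup}.
\end{proof}

We keep the notation of this proof, and record how $\Gamma$ and $\Gamma'$ are placed in $\Gamma^+$. Let $\Gamma_0=\Gamma\cap\Gamma'$, with quotient map $\pi_0$, and write $\pi=p\circ\pi_0$ and $\pi'=p'\circ\pi_0$.

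\begin{lemma}\label{lem:psi}
We can choose $\pi$ and $\pi'$ so that $\Gamma$ and $\Gamma'$ generate $\Gamma^+$, and so that there is a holomorphic map $\psi\colon X\to U/\Gamma_0$ with $f=p\circ\psi$ and $f'=p'\circ\psi$. In particular $\Gamma\ne\Gamma'$.
\end{lemma}
\begin{proof}
On a small disc in $X\setminus h^{-1}(B)$, choose a holomorphic map $s$ to $U$ with $\pi^+\circ s=h$. The lifts $\pi$ and $\pi'$ of $\pi^+$ can be prescribed at one point, so we may assume $\pi\circ s=f$ and $\pi'\circ s=f'$. Composition with $s$ is then a field isomorphism $\CC(\pi,\pi')\to\CC(f,f')$. It follows that $\CC(\pi)\cap\CC(\pi')=\CC(\pi^+)$.

Take a normal subgroup $\Gamma_1\le\Gamma_0$ of finite index in $\Gamma^+$. The function field of $U/\Gamma_1$ is a Galois extension of $\CC(\pi^+)$ with group $\Gamma^+/\Gamma_1$. The fixed fields of $\Gamma$ and $\Gamma'$ are $\CC(\pi)$ and $\CC(\pi')$. So these groups generate $\Gamma^+$, and $\CC(\pi,\pi')$ is the function field of $U/\Gamma_0$. Its embedding in the function field of $X$ defines $\psi$.
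\end{proof}

We say that $u\in U$ \emph{corresponds} to $x\in X$ if $\pi_0(u)=\psi(x)$. We call $x$ \emph{exceptional} if it is an edge between two free vertices. Equivalently, $u$ is a rotation center of order at least $3$ for both $\Gamma$ and $\Gamma'$. For all other points, Lemma~\ref{lem:uniform} gives $e_h(x)=e_{\pi^+}(u)$, and therefore
\begin{equation}\label{eq:psi}
e_\psi(x)=e_{\pi_0}(u)\qquad\text{if $x$ is not exceptional.}
\end{equation}
For the same reason, the formula $\chi(X)=|h^{-1}(B)|-\deg h$ can be written as
\begin{equation}\label{eq:euler}
\chi(X)=\Bigl(\sum_{z\in B}\frac1{k(z)}-1\Bigr)\deg h+\sum_{x\text{ exceptional}}\Bigl(1-\frac{e_h(x)}{k(h(x))}\Bigr).
\end{equation}

For lsp operations, the reflections of the two tilings give further restrictions.

\begin{lemma}\label{lem:real}
Suppose that $O$ and $O'$ are lsp operations, and let $F=O\circ\pi=O'\circ\pi'$.
\begin{enumerate}
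\item $R$ does not belong to row $S$ or row $H$ of Table~\ref{tab:regular}.
\item If $U=\CC$, then $\Gamma$ and $\Gamma'$ have the same translation lattice $L$. The period lattice of $F$ is $\eta^{-1}L$ for some $\eta\in\Lambda$ with $|\eta|>1$ and $\bar\eta\Lambda=\eta\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $F=O_1\circ\pi^+$ is invariant under $\Gamma^+$. Let $\Gamma_F$ be the group of all conformal automorphisms of $U$ that leave it invariant. It contains $\Gamma$ with finite index, because the equation $O\circ\xi=F$ has at most $\deg O$ meromorphic solutions $\xi$. Every reflection $r$ of the tiling of $\pi$ satisfies $\pi\circ r=\bar\pi$. As $O$ is real, we get $F\circ r=\overline F$, so $r$ normalizes $\Gamma_F$.

In rows $S$ and $H$, the group $\Gamma^+$ has signature $(2,3,5)$ or $(2,3,7)$. These are maximal discrete groups, so $\Gamma_F=\Gamma^+$. In row $S$, the full tetrahedral group would lie in the full icosahedral group, but the first has elements of order $4$ and the second has none. In row $H$, the reflection $r$ would descend to $U/\Gamma^+$ and fix its three cone points, so $H$ would be real. The cubic graph that defines $H$ would then have a reflection fixing the half-edge and each loop. This is impossible, since a reflection reverses the order of the three edges at the central vertex.

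Let $U=\CC$, and let $L$, $L'$ and $L_F$ be the translation lattices of $\Gamma$, $\Gamma'$ and $\Gamma_F$. They are $\Lambda$-modules of rank one, so $L=\eta L_F$ and $L'=\eta'L_F$ with $\eta,\eta'\in\Lambda$. Both $L$ and $L'$ have index $m$ in the lattice of $\Gamma^+$, so $|\eta|=|\eta'|>1$. The linear part of $r$ is conjugate-linear and preserves $L$ and $L_F$. Hence $\bar\eta\Lambda=\eta\Lambda$, and in the same way $\bar\eta'\Lambda=\eta'\Lambda$. Therefore $\eta^2\Lambda=|\eta|^2\Lambda=\eta'^2\Lambda$, and unique factorization gives $L=L'$.
\end{proof}

\section{Polyhedra}\label{sec:plane}

On the sphere, Euler's formula rules out most of Table~\ref{tab:regular}. One case that remains comes from the identity $G_\alpha\circ G_\beta=G_\beta\circ G_\alpha$, and we first look at the operations involved in it.

\begin{lemma}\label{lem:coprime}
Let $\alpha,\beta\in\Lambda$ be coprime, with $|\alpha|=|\beta|>1$. Then $G_\alpha$ fixes $0$, $1$ and $\infty$ with local degree $1$. Moreover, there are no non-constant rational function $\gamma$ and exponents $i,j\in\{0,1\}$ with
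\[
\gamma\circ G_\beta=\gamma\circ D^i\circ G_\alpha\circ D^j.
\]
\end{lemma}
\begin{proof}
Every prime of $\Lambda$ that divides $q$ is associated to its conjugate. If it divided $\alpha$, it would divide $\alpha\bar\alpha=\beta\bar\beta$ and hence $\beta$. So $\alpha$ is coprime to $q$. Multiplication by $\alpha$ is therefore an automorphism of $q^{-1}\Lambda/\Lambda$, and it commutes with $\mu_q$. All rotation centers lie in $q^{-1}\Lambda$, so their orders are preserved. This proves the first statement.

Near a center of order $2$, the function $\pi_\Lambda-1$ is quadratic to leading order. So the derivative of $G_\alpha$ at $1$ is $\alpha^2$ times a unit, and likewise for $\beta$. The function $D$ fixes $1$ with derivative $-1$. Comparing the leading terms at $1$ in the displayed equation shows that a positive power of $\alpha/\beta$ is a unit. This is impossible for coprime non-units.
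\end{proof}

To \emph{dualize} a pair $(O,P)$ is to replace it by $(O\circ D,D(P))$. This does not change the result $O(P)$.

\begin{theorem}\label{thm:plane}
Let $P$ and $Q$ be admissible plane maps, let $O$ and $O'$ be lopsp operations with the same inflation factor, and let $\varphi\colon O(P)\to O'(Q)$ be an orientation-preserving isomorphism. After dualizing one or both of $(O,P)$ and $(O',Q)$ if necessary, one of the following holds.
\begin{enumerate}
\item[(a)] $O=O'$, and $\varphi$ is induced by an isomorphism $P\to Q$.
\item[(b)] $O=O'$ starts with snub, and $P$ and $Q$ are isomorphic pyramids.
\item[(c)] There are coprime $\alpha,\beta\in\Lambda$ with $|\alpha|=|\beta|>1$, an operation $O_1$ and an admissible plane map $P_0$ such that
\[
O=O_1\circ G_\alpha,\quad P\cong^+G_\beta(P_0),\qquad O'=O_1\circ G_\beta,\quad Q\cong^+G_\alpha(P_0).
\]
\end{enumerate}
If $O$ and $O'$ are lsp operations, then (a) holds.
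\end{theorem}
\begin{proof}
For $m=1$ we have (a). Let $m\ge2$. We go through the possibilities of Lemma~\ref{lem:list}.

\medskip\noindent
\emph{$U$ is not Euclidean and $m=2$.}
Then $R$ and $R'$ are double coverings with the same two branch points. So $\Gamma=\Gamma'$, which contradicts Lemma~\ref{lem:psi}.

\medskip\noindent
\emph{$U$ is hyperbolic and $m\in\{3,6,9\}$.}
We may assume that $\pi^+$ has type $(3,k)$ with $k\ge7$. All free vertices lie in $\Delta_\infty$. The weights on each side of this graph are $(1,2)$, $(1,1,4)$ or $(1,1,7)$. Since $\Delta_\infty$ is connected, some vertex of weight $1$ has a neighbor of larger weight. By \eqref{eq:one} we get $d\ge2$, $d\ge4$ or $d\ge7$ respectively.

Let $m=9$. The exceptional points are the edges between vertices of weight $1$. They account for at most $4$ of the $9d\ge63$ edges of $\Delta$, and all edges of $\Delta$ have the same multiplicity in $\Delta_{z_0}$. So the sum of their levels is at most $\frac4{63}\deg h$. Each level is at least $3$, so there are at most $\frac4{189}\deg h$ exceptional points. Now \eqref{eq:euler} gives $\chi(X)\le(-\frac1{42}+\frac4{189})\deg h<0$, a contradiction.

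Let $m=3$ or $m=6$. The order of the monodromy around $z$, as an automorphism of $\Delta$, is the least common multiple of the weights in $\Delta_z$. So the group induced on $\Delta$ is a quotient of the triangle group $(3,2,2)$ or $(3,2,4)$, of order $6$ or $24$. It is transitive on $md$ edges, so $d=2$ for $m=3$ and $d=4$ for $m=6$. On the other hand, the levels over $0$ and $1$ are all $3$ and all $2$, so
\[
2=\chi(X)=\sum_{x\in h^{-1}(\infty)}\Bigl(1-\frac{e_h(x)}6\Bigr).
\]
Some edge of $\Delta_\infty$ therefore has level at most $5$. Both its ends are free and have weight $1$. Applying \eqref{eq:one} to one of them gives $d\in\{1,3\}$ for $m=3$, and $d\in\{1,2,5,6\}$ for $m=6$. This is again a contradiction.

\medskip\noindent
\emph{$U$ is the sphere and $m=5$.}
After dualizing, and replacing $h$ by $1/h$ if necessary, we have $R=R'=S$. The groups $\Gamma$ and $\Gamma'$ are different tetrahedral subgroups of the icosahedral group, so $\Gamma_0$ has order $3$. Its two fixed points are the only common centers of order $3$. By \eqref{eq:psi}, the map $\psi$ is branched over at most two points. In suitable coordinates it is therefore $x\mapsto x^n$. So both $P$ and $Q$ are the $n$-fold cyclic cover of the quotient of a tetrahedron by a rotation of order $3$. This is the pyramid over an $n$-gon, and we have (b).

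\medskip\noindent
\emph{$U=\CC$.}
The first term in \eqref{eq:euler} vanishes, so there is an exceptional point $x$ with $e_h(x)<k(h(x))$. At a corresponding point $u$, the stabilizer in $\Gamma$ has order greater than $e_f(x)\ge3$. So this order is $q$, and the same holds for $\Gamma'$. With the origin at $u$ we get $\Gamma=L\rtimes\mu_q$ and $\Gamma'=L'\rtimes\mu_q$, and Lemma~\ref{lem:psi} gives $\Gamma^+=(L+L')\rtimes\mu_q$.

Rescale so that $L+L'=\Lambda$. Then $L=\alpha\Lambda$ and $L'=\beta\Lambda$, with $\alpha$ and $\beta$ coprime and $|\alpha|^2=|\beta|^2=m$. After dualizing, and replacing $h$ by $1/h$ if necessary, we can take
\[
\pi^+(u)=\pi_\Lambda(u),\quad\pi(u)=\pi_\Lambda\Bigl(\frac u\alpha\Bigr),\quad\pi'(u)=\pi_\Lambda\Bigl(\frac u\beta\Bigr),\quad\pi_0(u)=\pi_\Lambda\Bigl(\frac u{\alpha\beta}\Bigr).
\]
So $R=G_\alpha$, $R'=G_\beta$, $f=G_\beta\circ\psi$ and $f'=G_\alpha\circ\psi$.

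It remains to show that $\psi$ is the Belyi function of an admissible map. Since $\lambda^{-1}L\cap\lambda^{-1}L'=\lambda^{-1}\alpha\beta\Lambda$, the exceptional points are exactly those in $\psi^{-1}(\{0,\infty\})$. There we have $e_\psi=e_f\ge3$ by Lemma~\ref{lem:coprime}. By \eqref{eq:psi}, the local degree of $\psi$ is $2$ over $1$, and $1$ at all remaining points. This gives (c).

\medskip
For lsp operations, Lemma~\ref{lem:real} excludes the last two cases, since in the Euclidean case we found $L\ne L'$.
\end{proof}

An orientation-reversing isomorphism onto $O'(Q)$ is an orientation-preserving isomorphism onto its mirror image. It is therefore covered by the same theorem, applied to the mirror images of $O'$ and $Q$. An lsp operation is its own mirror image, so we obtain the following.

\begin{theorem}\label{thm:lsp}
Let $P$ and $Q$ be polyhedra, let $O$ and $O'$ be lsp operations with the same inflation factor, and let $\varphi\colon O(P)\to O'(Q)$ be any isomorphism. Then $O'=O$ and $\varphi$ is induced by an isomorphism $P\to Q$, or $O'=O\circ D$ and $\varphi$ is induced by an isomorphism $P\to D(Q)$.\qed
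\end{theorem}

This answers the questions from the introduction.

\begin{corollary}\label{cor:questions}
Let $P$ and $Q$ be polyhedra, and let $O$ and $O'$ be lsp operations.
\begin{enumerate}
\item If $O\ne O'$, then $O(P)\cong O'(P)$ if and only if $P$ is self-dual and $O'=O\circ D$.
\item We have $|\Aut(O(P))|>|\Aut(P)|$ if and only if $P$ is self-dual and $O=O_1\circ A$ for an lsp operation $O_1$. In that case $|\Aut(O(P))|=2\,|\Aut(P)|$.
\item If $O(P)\cong O(Q)$, then $P\cong Q$, or $P\cong D(Q)$ and $O$ starts with ambo.
\end{enumerate}
\end{corollary}
\begin{proof}
If $O(P)\cong O'(P)$, then the inflation factors are equal. So the first statement follows from Theorem~\ref{thm:lsp}. For the others take $O'=O$ and use \eqref{eq:ambo}. With $Q=P$, this shows that $\Aut(O(P))$ consists of the automorphisms of $P$, together with the isomorphisms $P\to D(P)$ if $O$ starts with ambo.
\end{proof}

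By Lemma~\ref{lem:factor}, the factor $O_1$ is $3$-connected whenever $O$ is. So the factorization takes place within the class of operations defined in \cite{BGS17}.

For lopsp operations and orientation-preserving isomorphisms, the first question has the same answer. The second has exactly one family of exceptions.

\begin{theorem}\label{thm:lopsp}
Let $P$ be a polyhedron, and let $O$ and $O'$ be lopsp operations.
\begin{enumerate}
\item If $O\ne O'$, then $O(P)\cong^+O'(P)$ if and only if $P\cong^+D(P)$ and $O'=O\circ D$.
\item We have $|\Aut^+(O(P))|>|\Aut^+(P)|$ if and only if $P\cong^+D(P)$ and $O$ starts with $A$, or $P$ is a pyramid and $O$ starts with $S$ or $S\circ D$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that case (c) of Theorem~\ref{thm:plane} cannot occur if we start with $Q=P$. Take an admissible plane map with the fewest edges for which it does occur. Then $G_\beta(P_0)\cong^+(D^i\circ G_\alpha)(P_0)$ for some $i\in\{0,1\}$, and $P_0$ has fewer edges. Apply Theorem~\ref{thm:plane} to this isomorphism. By minimality we are in case (a) or (b), so $G_\beta=D^i\circ G_\alpha\circ D^j$ for some $j$. This contradicts Lemma~\ref{lem:coprime}.

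Pyramids are self-dual and have a reflection, so they satisfy $P\cong^+D(P)$. Together with \eqref{eq:ambo}, cases (a) and (b) now show that the conditions in both statements are necessary.

Their sufficiency is clear, except for snub applied to the pyramid $P$ over an $n$-gon. For $n=3$ the result is the icosahedron. For $n\ge4$, the pyramid has $n$ rotations, and $S(P)$ is the $n$-fold cyclic cover of the quotient of the icosahedron by a rotation of order $3$. A half-turn of the icosahedron that reverses the axis of this rotation lifts to the cover. So $S(P)$ has at least $2n$ rotations, and any further operation keeps them.
\end{proof}

Snub has odd inflation factor, so it is not a product involving ambo.

\section{Higher genus}\label{sec:genus}

If the genus is not prescribed, Theorem~\ref{thm:main} immediately tells us which operations can create new rotations.

\begin{theorem}
A lopsp operation $O$ satisfies $|\Aut^+(O(P))|>|\Aut^+(P)|$ for some polyhedral map $P$ if and only if it starts with a regular operation.
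\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to an element of $\Aut^+(O(P))$ that is not induced by an automorphism of $P$. In the second case $O$ starts with the regular operation $A$, by \eqref{eq:ambo}, and in the third case it starts with $R$. The converse follows from Lemma~\ref{lem:factor}.
\end{proof}

For lsp operations we can treat every genus separately. We use two existence results from \cite{BBV25}: ambo increases the symmetry of some polyhedral map of every genus, and truncate does so in every genus $g\ge1$.

\begin{theorem}\label{thm:genus}
Let $O$ be an lsp operation and $g\ge0$. There is a polyhedral map $P$ of genus $g$ with $|\Aut(O(P))|>|\Aut(P)|$ if and only if $O=O_1\circ R$, where $O_1$ is an lsp operation and
\begin{enumerate}
\item for $g=0$, $R$ is ambo;
\item for $g=1$, $R$ is $G_\eta$ or $G_\eta\circ D$, for an achiral Goldberg operation $G_\eta$ with $q\in\{4,6\}$ and $|\eta|>1$;
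\item for $g\ge2$, $R$ is ambo, truncate or leapfrog.
\end{enumerate}
\end{theorem}
\begin{proof}
For $g=0$ this is Corollary~\ref{cor:questions}, so let $g\ge1$.

To see that the conditions are sufficient, we only need to consider $O=R$, because $O_1$ keeps all symmetries. For $g\ge2$ we use the results just quoted, and pass to the dual map for leapfrog. For $g=1$, let $P$ be the quotient of the tiling of $\pi_\Lambda$ by $n\Lambda$, with $n$ large. Then $G_\eta(P)$ is the quotient by $n\eta\Lambda$. Both lattices are invariant under $\mu_q$ and conjugation. So both maps are chamber-transitive, and the second has more chambers. For $G_\eta\circ D$ we use $D(P)$.

Now let $\varphi$ be an automorphism of $O(P)$ that is not induced by an automorphism of $P$. We apply Section~\ref{sec:iso} with $O'=O$. Here $Q$ is $P$ if $\varphi$ preserves the orientation, and the mirror image of $P$ otherwise. Then $f'\ne f$. If $m=1$, then $O$ starts with $A$ by \eqref{eq:ambo}. If $m\ge2$ and $U$ is not Euclidean, Lemmas~\ref{lem:list} and~\ref{lem:real} show that $O$ starts with $A$, $T$ or $T\circ D$. Since $A=D\circ G_{1+i}$ and $T=D\circ G_{\sqrt{-3}}$, this settles these cases for $g=1$ as well as for $g\ge2$.

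Suppose that $U=\CC$, and take $F$, $L$ and $\eta$ as in Lemma~\ref{lem:real}.

For $g=1$, choose the coordinate so that $\Gamma=\Lambda\rtimes\mu_q$. Then $\pi$ is $\pi_\Lambda$ or $D\circ\pi_\Lambda$. The function $F=O\circ\pi$ is invariant under $\eta^{-1}\Lambda\rtimes\mu_q$, so it is a rational function of $\pi_\Lambda(\eta u)=G_\eta(\pi_\Lambda(u))$. Hence $O$ starts with $G_\eta$ or $G_\eta\circ D$.

For $g\ge2$ we have $\chi(X)\ne0$, so by \eqref{eq:euler} there is an exceptional point. Put the origin at a corresponding point, which is a center of order at least $3$ for both $\Gamma$ and $\Gamma'$. For $q=4$ we would get $\Gamma=L\rtimes\mu_4=\Gamma'$, which contradicts Lemma~\ref{lem:psi}. So $q=6$, and the centers of order $6$ of both groups lie in $\lambda^{-1}L$. Both groups are therefore subgroups of index $3$ in $\lambda^{-1}L\rtimes\mu_6$. As they generate $\Gamma^+$, we have $m=3$. Hence $O$ starts with $T$ or $T\circ D$.

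In all cases the remaining factor is an lsp operation by Lemma~\ref{lem:factor}.
\end{proof}

In particular, there are only four kinds of lsp operations: those that can increase symmetry in every genus, those that can do so in every genus except $0$, those that can do so only on the torus, and those that never can.

\end{document}
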